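\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\H}{\mathsf{H}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\bF}{\overline{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\Var}{Var}
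\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The Hopf formula for matrix tensor products]{A short proof of the Hopf formula for inference of matrix tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{inference problem, Hamilton--Jacobi equation, Hopf formula, tensor}
\subjclass[2010]{82B44, 82D30}

\begin{abstract}
Chen and Xia related the free energy of finite-rank tensor inference to weak and viscosity solutions of a Hamilton--Jacobi equation. We give a short, self-contained proof of both of their main theorems. The main observation is that averaging the free energy along a segment in the direction of the identity matrix produces an approximate classical supersolution. This follows from Chebyshev's association inequality and does not require the nonlinearity to be convex. A tangent plane and an ordinary differential equation then give the Hopf formula. The argument covers every interaction, needs no differentiability of the initial condition, and improves the convergence rate for i.i.d.\ rows from $N^{-1/14}$ in $L^1$ to $N^{-1/5}$ in $L^\infty$.
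\end{abstract}
\maketitle

\section{Introduction}

Many problems of low-rank estimation fit into the following model. Fix $K,L,p\in\N$ and $A\in\R^{K^p\times L}$. A signal $X\in\R^{N\times K}$ with law $P^X_N$ is seen through
\begin{align}\label{eq:observ}
    Y=\sqrt{\frac{2t}{N^{p-1}}}X^{\otimes p}A+W,
\end{align}
where $t\geq0$, the power $X^{\otimes p}\in\R^{N^p\times K^p}$ is a Kronecker power, and $W$ is an independent standard Gaussian matrix. The posterior law of $X$ is proportional to $e^{H^\circ_N(t,x)}P^X_N(\d x)$, with
\begin{align*}
    H^\circ_N(t,x)=\sqrt{\frac{2t}{N^{p-1}}}(x^{\otimes p}A)\cdot Y-\frac{t}{N^{p-1}}|x^{\otimes p}A|^2.
\end{align*}
Dots and bars denote the Frobenius inner product and norm. The problem is to find the limit of the free energy $\frac1N\E\log\int e^{H^\circ_N(t,x)}P^X_N(\d x)$. Particular cases include the symmetric and nonsymmetric spiked matrix models \cite{LM,Mio}, general second order products \cite{Ree}, and symmetric tensors \cite{LBM}.

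\smallskip

Following Mourrat \cite{Mou}, Chen and Xia \cite{CX} add a linear observation with a matrix parameter $h$, and compare the enriched free energy $\bF_N(t,h)$ with solutions of
\begin{align*}
    \partial_tf-\H(\nabla f)=0,
\end{align*}
where $\H$ is a polynomial determined by $A$. Their first theorem gives convergence to a weak solution, with a rate, under a structural condition on $\H$. Their second bounds the limit from above by the viscosity solution, with equality for convex $\H$. Both proofs start from the overlap concentration estimate of \cite{Bar,Mou}, and each then has its own convergence argument. To show that the Hopf formula is a viscosity solution, they also prove a semigroup property and a Fenchel--Moreau identity on the cone of positive semidefinite matrices.

Chen, Mourrat and Xia \cite{CMX} later identified the limit for every $\H$, without a rate, when the initial condition is $C^1$. They keep the viscosity theory of \cite{CX} and add a selection principle for convex solutions. See \cite{DM} for an exposition of this approach, \cite{CX2} for equations on general cones, and \cite{RR} for further models. For $p=2$, Reeves \cite{Ree} used adaptive interpolation \cite{BM} along order-preserving paths, and obtained the rate $N^{-1/5}$ for independent rows.

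\smallskip

Here we compare $\bF_N$ with the Hopf formula directly, at finite $N$. The error in the equation is small on average over each short segment $\{h+sI:0\leq s\leq\delta\}$. At a point where it is small, the tangent plane to the convex function $\bF_N$ gives the upper bound. For the lower bound, we use that the matrices $\nabla\bF_N(t,h+sI)$ increase with $s$. On an increasing family of matrices, $\H$ satisfies Jensen's inequality whether or not it is convex. The average of $\bF_N$ over the segment is therefore an approximate supersolution at every point, and it can be integrated along a curve.

This one estimate replaces both convergence arguments of \cite{CX}, and the existence of both kinds of solutions follows from it in a few lines. We need neither the overlap estimate of \cite{Bar,Mou}, nor the semigroup property, nor the Fenchel--Moreau identity, nor a selection principle. The proofs rely only on textbook facts. They also show that the $C^1$ assumption in \cite[Theorem~1.1]{CMX} can be dropped.

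\smallskip

Several ingredients are known, although we prove them again. The derivative formulas in Lemma~\ref{lemma:channel} are the I-MMSE relations \cite{GSV,PP}. The convexity of $\bF_N$ and the monotonicity of its gradient are central in \cite{Ree,CMX}. Our bound on thermal fluctuations uses the covariance estimate of stochastic localization, as in \cite{EM}. Our bound on fluctuations due to the disorder is a one-step substitute for the variance inequality that Reeves \cite{Ree} obtains by It\^o calculus. Operator versions of Chebyshev's inequality can be found in \cite{MB}. Supporting planes are a classical tool for the Hopf formula \cite{BE,LR}, and our curve is an adaptive interpolation path in the spirit of \cite{BM}. For vector spin glasses, Chen, Ho and Issa \cite{CHI} also pass from an approximate equation to the Hopf formula, in a setting where the error is small without averaging. The closest precursor of our lower bound is \cite[Section~7.2]{CX}, which averages over a full-dimensional set and therefore needs $\H$ to be convex. To our knowledge, averaging over a totally ordered set to avoid this requirement is new.

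\smallskip

Section~\ref{section:main} states the results and deduces the theorems of \cite{CX} from them. The averaged equation is derived in Section~\ref{section:approx}, and convergence is proved in Section~\ref{section:cvg}. Sections~\ref{section:weak} and~\ref{section:visc} treat weak and viscosity solutions.

\section{Setting and main results}\label{section:main}

\subsection{Setting}
Let $\S^K$, $\S^K_+$ and $\S^K_{++}$ be the sets of symmetric, positive semidefinite and positive definite $K\times K$ matrices. Put $\S^K_{+,M}=\{h\in\S^K_+:|h|\leq M\}$ and $\R_+=[0,\infty)$. We write $a\leq b$ when $b-a$ is positive semidefinite. Monotonicity refers to this order, or to the product order on $\R_+\times\S^K_+$. We often use that $a\in\S^K$ satisfies $a\geq0$ exactly when $a\cdot b\geq0$ for all $b\geq0$.

As in \cite{CX}, we assume that $|X|\leq\sqrt{NK}$. For $h\in\S^K_+$, let $\overline Y=X\sqrt{2h}+Z$, with $Z$ another independent standard Gaussian matrix, and define
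\begin{gather*}
    H_N(t,h,x)=H^\circ_N(t,x)+\sqrt{2h}\cdot(x^\intercal\overline Y)-h\cdot(x^\intercal x),\\
    F_N(t,h)=\frac1N\log\int e^{H_N(t,h,x)}P^X_N(\d x),\qquad \bF_N=\E F_N.
\end{gather*}
The bracket $\la\cdot\ra$ averages over independent samples $x,x'$ from the associated Gibbs measure, which is the law of $X$ given $(Y,\overline Y)$. For $q\in\R^{K\times K}$, set $\H(q)=(AA^\intercal)\cdot q^{\otimes p}$. The equation of interest is
\begin{align}\label{eq:HJ}
    \partial_tf-\H(\nabla f)=0\quad\text{in }\R_+\times\S^K_+,
\end{align}
where $\nabla$ is the gradient in $h\in\S^K$. The gradient of $\H$ on $\S^K$ is written $\cD\H$. Unless stated otherwise, $C$ is a constant depending only on $K$, $p$ and $A$, which may change from line to line.

\subsection{Main results}
For $M>0$ and $\psi:\S^K_+\to\R$, let
\begin{gather*}
    \sigma_{M,N}=\sup_{[0,M]\times\S^K_{+,M}}(\Var F_N)^{\frac12},\qquad
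    \cK_{M,N}=\Big(\E\sup_{[0,M]\times\S^K_{+,M}}|F_N-\bF_N|^2\Big)^{\frac12},\\
    \cL_{\psi,M,N}=\sup_{\S^K_{+,M}}|\bF_N(0,\cdot)-\psi|.
\end{gather*}
The hypotheses of \cite{CX} involve $\cK_{M,N}$, while ours involve only $\sigma_{M,N}\leq\cK_{M,N}$. Let $\cA_\H$ be the set of nondecreasing, Lipschitz and convex $\phi:\S^K_+\to\R$ such that
\begin{align}\label{eq:A_H}
    \int\cD\H(\nabla\phi)\cdot\nabla\eta\,\d h\leq0\quad\text{for all nonnegative }\eta\in C^\infty_c(\S^K_{++}).
\end{align}
Weak and viscosity solutions are understood as in \cite{CX}; see Definitions~\ref{def:weak} and~\ref{def:visc}.

\begin{Th}\label{thm:rate}
Suppose that $\bF_N(0,\cdot)$ converges pointwise to a function $\psi$, and that $\lim_{N\to\infty}\sigma_{M,N}=0$ for every $M$. Define
\begin{align}\label{eq:Hopf}
    f(t,h)=\sup_{q\in\S^K_+}\inf_{y\in\S^K_+}\big\{q\cdot(h-y)+\psi(y)+t\H(q)\big\}.
\end{align}
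Then $\bF_N\to f$ locally uniformly and, for all $M\geq1$ and $N\in\N$,
\begin{align}\label{eq:rate}
    \sup_{[0,M]\times\S^K_{+,M}}|\bF_N-f|\leq\cL_{\psi,CM,N}+CM\Big(\sigma_{CM,N}^{\frac25}+N^{-\frac13}\Big).
\end{align}
\end{Th}

\begin{Th}\label{thm:PDE}
In the setting of Theorem~\ref{thm:rate}, consider \eqref{eq:HJ} with initial condition $\psi$.
\begin{enumerate}
    \item If $\cA_\H$ is convex and contains $\bF_N(t,\cdot)$ for all $t$ and $N$, then $f$ is the unique weak solution.
    \item For every $\H$, the function $f$ is the unique Lipschitz viscosity solution.
\end{enumerate}
\end{Th}

The two parts of the next corollary contain Theorems~2.1 and~2.2 of \cite{CX}, respectively. In the second part, \cite{CX} obtains the lower bound on $\bF_N$ only for convex $\H$.

\begin{Cor}\label{cor:CX}
\leavevmode
\begin{enumerate}
    \item Suppose that $\cK_{M,N}$ and $\cL_{\psi,M,N}$ tend to $0$ as $N\to\infty$ for each $M\geq1$, and that $\sup_{M\geq1,N}\cK_{M,N}/M^\beta<\infty$ for some $\beta>0$. Suppose also that $\cA_\H$ is convex and contains every $\bF_N(t,\cdot)$. Then \eqref{eq:HJ} has a unique weak solution $f$ with $f(0,\cdot)=\psi$. With $\alpha=\frac{K(K+1)}2+\frac{\beta\vee1}2+1$, there is $C'>0$ such that, for all $M\geq1$ and $N\in\N$,
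    \begin{align*}
        \sup_{t\in[0,M]}\int_{\S^K_{+,M}}|\bF_N-f|(t,h)\,\d h\leq C'M^\alpha\Big(\cL_{\psi,C'M,N}+N^{-\frac1{14}}+\big(\cK_{C'M,N}/M^\beta\big)^{\frac27}\Big).
    \end{align*}
    \item Suppose that $\bF_N(0,\cdot)\to\psi$ pointwise and $\cK_{M,N}\to0$ for each $M$. Then \eqref{eq:HJ} has a unique Lipschitz viscosity solution $f$ with $f(0,\cdot)=\psi$, and $\bF_N\to f$ pointwise.
\end{enumerate}
\end{Cor}

\begin{proof}
Both theorems apply, so only the rate in (1) needs checking. The ratio $\kappa=\cK_{CM,N}/M^\beta$ is bounded, hence $\sigma_{CM,N}^{2/5}\leq M^{2\beta/5}\kappa^{2/5}\leq C'M^{\beta/2}\kappa^{2/7}$. Now multiply \eqref{eq:rate} by the volume $CM^{K(K+1)/2}$ of $\S^K_{+,M}$, and use that $\cK_{M,N}$ and $\cL_{\psi,M,N}$ are nondecreasing in $M$.
\end{proof}

\subsection{Special case}\label{section:special}
Let the rows of $X$ be i.i.d., with a fixed law supported in the ball of radius $\sqrt K$. Then $\bF_N(0,\cdot)=\bF_1(0,\cdot)=\psi$, and Appendix~\ref{section:concentration} shows that $\sigma_{M,N}\leq CMN^{-1/2}$ for $M\geq1$. Theorem~\ref{thm:rate} thus gives
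\begin{align*}
    \sup_{[0,M]\times\S^K_{+,M}}|\bF_N-f|\leq CM^{\frac75}N^{-\frac15}
\end{align*}
for every $A$ and $p$. This includes the symmetric model of \cite{LBM} and \cite[Section~2.3]{CX}, for odd as well as even $p$.

\section{Approximate Hamilton--Jacobi equations}\label{section:approx}

All the probability needed for the two theorems is in the next proposition and in the properties \eqref{eq:bounds}--\eqref{eq:monotone} below. We write $\fint_0^\delta=\frac1\delta\int_0^\delta$.

\begin{Prop}[Averaging along a segment]\label{prop:approx}
For $M\geq1$ and $N\in\N$, set
\begin{align*}
    \delta=\min\Big\{1,\ \sigma_{M+2\sqrt K,N}^{\frac25}+N^{-\frac13}\Big\},\qquad G_N(t,h)=\fint_0^\delta\bF_N(t,h+sI)\,\d s.
\end{align*}
Then, for all $(t,h)\in[0,M]\times\S^K_{+,M}$,
\begin{gather}
    \fint_0^\delta\big|\partial_t\bF_N-\H(\nabla\bF_N)\big|(t,h+sI)\,\d s\leq C\delta,\label{eq:average}\\
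    \big(\partial_tG_N-\H(\nabla G_N)\big)(t,h)\geq-C\delta.\label{eq:super}
\end{gather}
\end{Prop}

\subsection{Derivatives of the free energy}
The computations are shortest for a general Gaussian channel. Let $\xi\in\R^n$ have a compactly supported law $P$, and let $g$ be an independent standard Gaussian vector. For $S\in\S^n_+$ and $y\in\R^n$, set
\begin{align*}
    u(S,y)=\log\int e^{y\cdot z-z\cdot Sz}P(\d z),\qquad y_S=2S\xi+\sqrt{2S}g,\qquad\Phi_P(S)=\E u(S,y_S).
\end{align*}
The probability measure proportional to $e^{y\cdot z-z\cdot Sz}P(\d z)$ has mean $m=\nabla_yu$ and covariance $\Gamma=\nabla_y^2u$. At $y=y_S$, this measure is the law of $\xi$ given $\sqrt{2S}\xi+g$, by Bayes' rule. Being a function of $y_S$, it is also the law of $\xi$ given $y_S$. We write $\partial_B$ for the derivative in $S$ in the direction $B\in\S^n$.

\begin{Lemma}\label{lemma:channel}
The function $\Phi_P$ is convex and $C^2$ up to the boundary of $\S^n_+$. With $m$ and $\Gamma$ evaluated at $(S,y_S)$, we have
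\begin{align}\label{eq:IMMSE}
    \partial_B\Phi_P=\E[m\cdot Bm],\qquad\partial_B\partial_{B'}\Phi_P=2\E\tr(B\Gamma B'\Gamma).
\end{align}
Moreover, if $B\geq0$, there is a random variable $U$ with the law of $u(S+B,y_{S+B})$ such that
\begin{align}\label{eq:one_step}
    m\cdot Bm\leq\E[U\,|\,y_S]-u(S,y_S).
\end{align}
\end{Lemma}

\begin{proof}
First let $S$ be positive definite. Given $\xi$, the vector $y_S$ is Gaussian with mean $2S\xi$ and covariance $2S$. For smooth $\phi$ with bounded first and second derivatives, Gaussian integration by parts therefore gives
\begin{align*}
    \partial_B\E\phi(S,y_S)=\E(T_B\phi)(S,y_S),\qquad T_B=\partial_B+2Bm\cdot\nabla_y+B\cdot\nabla_y^2.
\end{align*}
In the middle term, we replaced $\xi$ by $m=\E[\xi\,|\,y_S]$. The derivatives of $u$ are cumulants of bounded variables, so this applies to $\phi=u$ and $\phi=m\cdot B'm$. From the definition of $u$,
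\begin{align*}
    \partial_Bu+B\cdot\nabla_y^2u+\nabla_yu\cdot B\nabla_yu=0.
\end{align*}
This identity says that $T_Bu=m\cdot Bm$, and its gradient in $y$ says that $T_Bm=0$. The product rule then gives $T_B(m\cdot B'm)=2\tr(B\Gamma B'\Gamma)$, which proves \eqref{eq:IMMSE}. Both formulas extend to the boundary by continuity. Convexity follows from $\tr(B\Gamma B\Gamma)=|\sqrt\Gamma B\sqrt\Gamma|^2$.

For \eqref{eq:one_step}, let $y'=2B\xi+\sqrt{2B}g'$ with a new independent standard Gaussian vector $g'$. Then $y_S+y'$ has the law of $y_{S+B}$, and we take $U=u(S+B,y_S+y')$. If $P'$ is the law of $\xi$ given $y_S$, then
\begin{align*}
    U-u(S,y_S)=\log\int e^{y'\cdot z-z\cdot Bz}P'(\d z).
\end{align*}
The right side of \eqref{eq:one_step} is thus $\Phi_{P'}(B)$. By convexity, this is at least $\Phi_{P'}(0)+\partial_B\Phi_{P'}(0)=m\cdot Bm$.
\end{proof}

We apply the lemma with $\xi=(N^{-(p-1)/2}X^{\otimes p}A,\,X)$, $g=(W,Z)$, and the operator
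\begin{align*}
    S=S(t,h):(z_1,z_2)\mapsto(tz_1,z_2h).
\end{align*}
This operator depends linearly on $(t,h)$, and $u(S,y_S)=NF_N(t,h)$. Set
\begin{align*}
    R=\frac{x^\intercal x'}N,\qquad Q=\la R\ra=\frac{\la x\ra^\intercal\la x\ra}N,
\end{align*}
so that $|R|\leq K$, $Q\geq0$ and $|Q|\leq\tr Q\leq K$. Since $(x^{\otimes p}A)\cdot(x'^{\otimes p}A)=N^p\H(R)$, the first formula in \eqref{eq:IMMSE} reads
\begin{align}\label{eq:bounds}
    \partial_t\bF_N=\E\la\H(R)\ra\in[0,C],\qquad\nabla\bF_N=\E Q\in\S^K_{+,K}.
\end{align}
In the second formula, $\tr(B\Gamma B'\Gamma)\geq0$ whenever $B,B'\geq0$. Hence
\begin{gather}
    \bF_N\text{ is jointly convex in }(t,h),\label{eq:convex}\\
    \nabla\bF_N(t,h)\leq\nabla\bF_N(t,h')\quad\text{whenever }h\leq h'.\label{eq:monotone}
\end{gather}
Finally, $S(0,I)$ is the projection onto the second component. If $\Gamma_x$ denotes the $NK\times NK$ covariance matrix of $x$ under $\la\cdot\ra$, it follows that
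\begin{align}\label{eq:second}
    (I\cdot\nabla)^2\bF_N=\frac2N\E|\Gamma_x|^2.
\end{align}

\subsection{Jensen's inequality on increasing families}

\begin{Lemma}\label{lemma:chebyshev}
On $\S^K_+$, the function $\H$ is nondecreasing and $\cD\H\geq0$. If $s\mapsto q_s\in\S^K_+$ is nondecreasing on $[0,\delta]$, then
\begin{align*}
    \fint_0^\delta\H(q_s)\,\d s\geq\H\Big(\fint_0^\delta q_s\,\d s\Big).
\end{align*}
\end{Lemma}

\begin{proof}
Kronecker products of positive semidefinite matrices are positive semidefinite. Changing one factor at a time, we see that $0\leq a\leq b$ implies $a^{\otimes k}\leq b^{\otimes k}$. Pairing with $AA^\intercal\geq0$ gives the first assertion. We also get $(q_s^{\otimes k}-q_r^{\otimes k})\otimes(q_s-q_r)\geq0$ for all $r,s$, because the two factors have the same sign. Averaging over $r$ and $s$ yields Chebyshev's inequality
\begin{align*}
    \fint_0^\delta q_s^{\otimes(k+1)}\,\d s\geq\Big(\fint_0^\delta q_s^{\otimes k}\,\d s\Big)\otimes\Big(\fint_0^\delta q_s\,\d s\Big).
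\end{align*}
By induction, $\fint q_s^{\otimes p}\geq(\fint q_s)^{\otimes p}$. Pair this with $AA^\intercal$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:approx}}
By \eqref{eq:monotone}, Lemma~\ref{lemma:chebyshev} applies to $q_s=\nabla\bF_N(t,h+sI)$, whose average is $\nabla G_N(t,h)$. So \eqref{eq:super} follows from \eqref{eq:average}. If $\delta=1$, then \eqref{eq:average} follows from \eqref{eq:bounds}. We therefore assume $\delta<1$, and set
\begin{align*}
    \sigma=\sigma_{M+2\sqrt K,N},\qquad\tau=\delta^2,\qquad\theta(s)=\tr\nabla\bF_N(t,h+sI).
\end{align*}
The function $\theta$ is nondecreasing, with values in $[0,K]$. Fix $s\in[0,\delta]$ and evaluate everything at $(t,h_s)$, where $h_s=h+sI$. Expand $\H(R)$ to second order around $\E\la R\ra=\E Q$. The linear term has mean zero, so \eqref{eq:bounds} gives
\begin{align}\label{eq:split}
    \big|\partial_t\bF_N-\H(\nabla\bF_N)\big|\leq C\E\la|R-\E Q|^2\ra=C\E\la|R-Q|^2\ra+C\E|Q-\E Q|^2.
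\end{align}

Step 1. We bound the first term. For a fixed $w\in\R^{N\times K}$, each entry of $(x-\la x\ra)^\intercal w$ is a linear form in $x-\la x\ra$ of norm at most $|w|$. Its second moment is thus at most $|\Gamma_x||w|^2$. Apply this with $w=x'$ and $w=\la x\ra$ to the two terms in
\begin{align*}
    N(R-Q)=(x-\la x\ra)^\intercal x'+\la x\ra^\intercal(x'-\la x\ra).
\end{align*}
Using also $|\Gamma_x|\leq\tau|\Gamma_x|^2+\tau^{-1}$ and \eqref{eq:second}, we get
\begin{align}\label{eq:thermal}
    \E\la|R-Q|^2\ra\leq\frac CN\E|\Gamma_x|\leq C\Big(\tau\theta'(s)+\frac1{N\tau}\Big).
\end{align}

Step 2. We bound the second term. Let $0\leq a\leq I$ and $V=a\cdot Q\in[0,K]$. For $B=S(0,\tau a)$, we have $m\cdot Bm=N\tau V$, and \eqref{eq:one_step} becomes
\begin{align*}
    V\leq D,\qquad\text{where }D=\frac{\E[U/N\,|\,y_S]-F_N(t,h_s)}{\tau}
\end{align*}
and $U/N$ has the law of $F_N(t,h_s+\tau a)$. Both $h_s$ and $h_s+\tau a$ have norm at most $M+2\sqrt K$, and conditional expectation does not increase variance. Hence $\Var D\leq4\sigma^2/\tau^2$. By \eqref{eq:monotone} and $0\leq a\leq I$,
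\begin{align*}
    \E D=\fint_0^\tau a\cdot\nabla\bF_N(t,h_s+ra)\,\d r\leq a\cdot\nabla\bF_N(t,h_s+\tau I)\leq\E V+\theta(s+\tau)-\theta(s).
\end{align*}
Since $0\leq V\leq D$, we have $\E V^2\leq\E[VD]$, and therefore
\begin{align*}
    \Var V&\leq\Cov(V,D)+\E V\,(\E D-\E V)\\
    &\leq\tfrac12\Var V+\tfrac12\Var D+K\big(\theta(s+\tau)-\theta(s)\big).
\end{align*}
We can choose a basis of $\S^K$ among the matrices $0\leq a\leq I$, so
\begin{align}\label{eq:disorder}
    \E|Q-\E Q|^2\leq C\Big(\frac{\sigma^2}{\tau^2}+\theta(s+\tau)-\theta(s)\Big).
\end{align}

Step 3. We average over $s$. Since $0\leq\theta\leq K$,
\begin{align*}
    \int_0^\delta\tau\theta'(s)\,\d s\leq K\tau,\qquad\int_0^\delta\big(\theta(s+\tau)-\theta(s)\big)\d s=\int_\delta^{\delta+\tau}\theta-\int_0^\tau\theta\leq K\tau.
\end{align*}
By \eqref{eq:split}--\eqref{eq:disorder}, the left side of \eqref{eq:average} is at most $C\big(\frac\tau\delta+\frac1{N\tau}+\frac{\sigma^2}{\tau^2}\big)$. Each of these three fractions is at most $\delta$, because $\tau=\delta^2$, $N^{-1}\leq\delta^3$ and $\sigma^2\leq\delta^5$.\qed

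\section{Convergence to the Hopf formula}\label{section:cvg}

We now prove Theorem~\ref{thm:rate}. By \eqref{eq:bounds}, the functions $\bF_N(0,\cdot)$ are $K$-Lipschitz. Hence so is $\psi$, and $\cL_{\psi,M,N}\to0$ for each $M$. As this convergence is only local, we first work with a truncated formula. Let $c_0$ be the maximum of $|\cD\H|$ on $\S^K_{+,K}$. Fix $M\geq1$ and $(t,h)\in[0,M]\times\S^K_{+,M}$, and set
\begin{align*}
    \Psi(q,y)=q\cdot(h-y)+\psi(y)+t\H(q),\qquad f_\rho=\max_{q\in\S^K_{+,K}}\ \min_{y\in\S^K_{+,\rho}}\Psi(q,y).
\end{align*}

\begin{Prop}\label{prop:truncated}
Let $\rho\geq(1+c_0)M$, and take $\delta$ and $G_N$ from Proposition~\ref{prop:approx}, with $\rho$ in place of $M$. Then
\begin{align*}
    |\bF_N(t,h)-f_\rho|\leq\cL_{\psi,\rho,N}+CM\delta.
\end{align*}
\end{Prop}

\begin{proof}
Step 1. We prove the upper bound. By \eqref{eq:average}, there is $s\in[0,\delta]$ such that $q=\nabla\bF_N(t,h+sI)\in\S^K_{+,K}$ satisfies $\partial_t\bF_N(t,h+sI)\leq\H(q)+C\delta$. By \eqref{eq:convex}, $\bF_N$ lies above its tangent plane at this point. So, for every $y\in\S^K_{+,\rho}$,
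\begin{align*}
    \bF_N(t,h)\leq\bF_N(t,h+sI)&\leq\bF_N(0,y)+q\cdot(h+sI-y)+t\big(\H(q)+C\delta\big)\\
    &\leq\Psi(q,y)+\cL_{\psi,\rho,N}+CM\delta.
\end{align*}
Minimizing over $y$ gives the upper bound.

\smallskip

Step 2. We prove the lower bound. Fix $q\in\S^K_{+,K}$ and define, on $\R_+\times\S^K_+$,
\begin{align*}
    b=\int_0^1\cD\H\big(\lambda\nabla G_N+(1-\lambda)q\big)\d\lambda,\quad\text{so that}\quad b\cdot(\nabla G_N-q)=\H(\nabla G_N)-\H(q).
\end{align*}
By \eqref{eq:bounds} and Lemma~\ref{lemma:chebyshev}, $b$ takes values in $\S^K_{+,c_0}$. It is Lipschitz for each fixed $N$, by \eqref{eq:IMMSE}. Picard iteration, which stays in $\S^K_+$ because $b\geq0$, gives a curve $\gamma:[0,t]\to\S^K_+$ with
\begin{align*}
    \gamma(0)=h,\qquad\gamma'(r)=b\big(t-r,\gamma(r)\big).
\end{align*}
Since $|\gamma|\leq M+c_0M\leq\rho$, we can use \eqref{eq:super} along the curve:
\begin{align*}
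    \frac{\d}{\d r}\Big(G_N\big(t-r,\gamma(r)\big)-q\cdot\gamma(r)\Big)=-\partial_tG_N+\H(\nabla G_N)-\H(q)\leq C\delta-\H(q).
\end{align*}
Integrating over $[0,t]$ and writing $y=\gamma(t)\in\S^K_{+,\rho}$, we obtain
\begin{align*}
    G_N(t,h)\geq G_N(0,y)+q\cdot(h-y)+t\H(q)-CM\delta.
\end{align*}
As $|G_N-\bF_N|\leq K\delta$, this gives $\bF_N(t,h)\geq\min_{\S^K_{+,\rho}}\Psi(q,\cdot)-\cL_{\psi,\rho,N}-CM\delta$. Now maximize over $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Put $\rho_0=(1+c_0)M$. Proposition~\ref{prop:truncated} shows that $\bF_N(t,h)\to f_\rho$ for every $\rho\geq\rho_0$. In particular, $f_\rho=f_{\rho_0}$ for all such $\rho$. We claim that this common value is $f(t,h)$.

If $q\geq0$ and $|q|>K$, then $\Psi(q,\lambda q)\to-\infty$ as $\lambda\to\infty$. Such $q$ do not contribute to \eqref{eq:Hopf}, so $f(t,h)\leq f_{\rho_0}$. Conversely, let $q_\rho$ be a maximizer for $f_\rho$, and let $q$ be a limit point of $q_\rho$ as $\rho\to\infty$. For each $y\in\S^K_+$, we have $\Psi(q_\rho,y)\geq f_{\rho_0}$ for large $\rho$, and hence $\Psi(q,y)\geq f_{\rho_0}$. This proves the claim, and shows that $q$ attains the supremum in \eqref{eq:Hopf}. Proposition~\ref{prop:truncated} with $\rho=\rho_0$ now gives \eqref{eq:rate}.
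\end{proof}

We record two consequences for the next sections. First, as the limit of $\bF_N$, the function $f$ is Lipschitz, convex and nondecreasing, with $f(0,\cdot)=\psi$. Second, if $q$ attains the supremum in \eqref{eq:Hopf} at $(t,h)$, then using the same $q$ at other points gives
\begin{align}\label{eq:support}
    f(t',h')\geq f(t,h)+(t'-t)\H(q)+q\cdot(h'-h),\quad\forall(t',h')\in\R_+\times\S^K_+.
\end{align}

\section{Weak solutions of Hamilton--Jacobi equations}\label{section:weak}

\begin{Def}[{\cite[Definition~4.1]{CX}}]\label{def:weak}
A weak solution is a Lipschitz function $v$ on $\R_+\times\S^K_+$ that solves \eqref{eq:HJ} almost everywhere and has $v(t,\cdot)\in\cA_\H$ for every $t\geq0$.
\end{Def}

The uniqueness argument below is the classical one also used in \cite{Mou,CX}; see \cite[Section~3.3.3]{Evans}. A cutoff function removes the boundary terms.

\begin{proof}[Proof of Theorem~\ref{thm:PDE}~(1)]
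Step 1. We show that $f$ is a weak solution. At an interior point of differentiability, \eqref{eq:support} forces $(\partial_tf,\nabla f)=(\H(q),q)$. By Rademacher's theorem, \eqref{eq:HJ} holds almost everywhere. Now fix $t$. By convexity, every limit point of $\nabla\bF_N(t,h)$ is a subgradient of $f(t,\cdot)$ at $h$. So $\nabla\bF_N(t,\cdot)\to\nabla f(t,\cdot)$ boundedly and almost everywhere, and \eqref{eq:A_H} passes to the limit. Thus $f(t,\cdot)\in\cA_\H$.

\smallskip

Step 2. We prove uniqueness. Let $f_1,f_2$ be weak solutions that agree at $t=0$, and set
\begin{align*}
    w=|f_1-f_2|,\qquad b=\int_0^1\cD\H\big(\lambda\nabla f_1+(1-\lambda)\nabla f_2\big)\d\lambda.
\end{align*}
Almost everywhere, we have $\partial_tw=b\cdot\nabla w$, $b\geq0$, and $\tr b\leq c$ for some constant $c>0$. Since $\cA_\H$ is convex, $\int b\cdot\nabla\eta\,\d h\leq0$ for every $t$ and every $\eta$ as in \eqref{eq:A_H}. By mollification, this extends to nonnegative Lipschitz $\eta$ with compact support in $\S^K_{++}$. For $\rho>0$, let
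\begin{align*}
    \zeta(t,h)=\big(\lambda_{\min}(h)-\rho^{-1}\big)_+\big(\rho-\tr h-ct\big)_+,
\end{align*}
where $\lambda_{\min}$ is the smallest eigenvalue. The first factor is nondecreasing in $h$, so $b\geq0$ and $\tr b\leq c$ give $\partial_t\zeta\leq b\cdot\nabla\zeta$ almost everywhere. Hence, for every $T>0$,
\begin{align*}
    \int(w\zeta)(T,h)\,\d h\leq\int_0^T\!\!\int b\cdot\nabla(w\zeta)\,\d h\,\d t\leq0.
\end{align*}
Thus $w$ vanishes wherever $\zeta>0$. Letting $\rho\to\infty$ and using continuity, we get $f_1=f_2$.
\end{proof}

\section{Viscosity solutions of Hamilton--Jacobi equations}\label{section:visc}

\begin{Def}[{\cite[Definition~6.1]{CX}}, for Lipschitz functions]\label{def:visc}
Let $v:\R_+\times\S^K_+\to\R$ be nondecreasing and Lipschitz. Below, $\phi$ ranges over smooth functions and $(t,h)$ over $(0,\infty)\times\S^K_+$, and derivatives are evaluated at $(t,h)$.
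\begin{enumerate}
    \item We call $v$ a subsolution if, at each local maximum $(t,h)$ of $v-\phi$, we have $\partial_t\phi\leq\H(\nabla\phi)$ when $h\in\S^K_{++}$, and $\nabla\phi\geq0$ otherwise.
    \item We call $v$ a supersolution if, at each local minimum $(t,h)$ of $v-\phi$, we have $\partial_t\phi\geq\H(\nabla\phi)$ when $h\in\S^K_{++}$, and otherwise
    \begin{align}\label{eq:boundary}
        \partial_t\phi\geq\H(q)\quad\text{for some }q\in\S^K_+\text{ with }q\geq\nabla\phi\text{ and }|q|\leq\|v\|_{\mathrm{Lip}}.
    \end{align}
    \item A viscosity solution is a function with both properties.
\end{enumerate}
\end{Def}

In \cite{CX}, condition \eqref{eq:boundary} is written with an infimum over $q$, which is equivalent by compactness. Since $v$ is nondecreasing, $\nabla\phi\geq0$ holds automatically at every local maximum of $v-\phi$. At an interior local minimum, we similarly have $\nabla\phi\geq0$ and $|\nabla\phi|\leq\|v\|_{\mathrm{Lip}}$. A supersolution therefore satisfies \eqref{eq:boundary} there too, with $q=\nabla\phi$.

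Step 1 below ends with the same passage to the limit as \cite[Section~7.2]{CX}. Step 2 is the usual doubling of variables \cite{CIL}. Its trace terms both confine the maximum and keep the subsolution variable off the boundary; the latter use is borrowed from \cite[Section~6.1]{CX}.

\begin{proof}[Proof of Theorem~\ref{thm:PDE}~(2)]
Step 1. We show that $f$ is a viscosity solution. At an interior local maximum of $f-\phi$, \eqref{eq:support} forces $(\partial_t\phi,\nabla\phi)=(\H(q),q)$. So $f$ is a subsolution.

Suppose next that $f-\phi$ has a local minimum at $(t,h)$, with $t>0$. Subtracting a quadratic from $\phi$, we may assume that the minimum is strict. Take $G_N$ from Proposition~\ref{prop:approx} with $M=1+t+|h|$. Since $G_N\to f$ locally uniformly, $G_N-\phi$ has local minima at points $(t_N,h_N)\to(t,h)$. At these points, $\partial_tG_N=\partial_t\phi$ and $\nabla G_N\geq\nabla\phi$, with equality if $h_N\in\S^K_{++}$. Let $q\in\S^K_+$ be a limit point of $\nabla G_N(t_N,h_N)$. Then $q\geq\nabla\phi(t,h)$, with equality if $h\in\S^K_{++}$, and \eqref{eq:super} gives $\partial_t\phi(t,h)\geq\H(q)$. Finally, the convexity of $G_N$ yields $|q|^2\leq f(t,h+q)-f(t,h)$ in the limit, so $|q|\leq\|f\|_{\mathrm{Lip}}$. Thus $f$ is a supersolution.

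\smallskip

Step 2. We prove uniqueness. Let $f_1$ be a subsolution and $f_2$ a supersolution, both $\ell$-Lipschitz and equal at $t=0$. It suffices to show that $f_1\leq f_2$. Fix $T,\eta>0$, and let $\mu\in(0,1)$ be so small that
\begin{align}\label{eq:mu}
    \H(q+\mu I)-\H(q)<\eta T^{-2},\quad\forall q\in\S^K_{+,\ell}.
\end{align}
For $\eps>0$, $t\in[0,T)$, $t'\geq0$ and $h,h'\in\S^K_+$, write $d=(|t-t'|^2+|h-h'|^2)^{1/2}$ and
\begin{align*}
    \Theta(t,h,t',h')=f_1(t,h)-f_2(t',h')-\frac{d^2}{2\eps}-\frac\eta{T-t}+\mu\tr h-2\mu\tr h'.
\end{align*}
The Lipschitz bounds and the common initial condition give
\begin{align}\label{eq:Theta}
    \Theta\leq2\ell\min(t,t')+(\ell+\sqrt K)d-\frac{d^2}{2\eps}-\frac\eta{T-t}-\mu\tr h'.
\end{align}
Hence $\Theta$ attains its maximum, say at $(t,h,t',h')$.

Suppose that $t,t'>0$, and put $a=(h-h')/\eps$. Maximality in $h$ and the monotonicity of $f_1$ give $a-\mu I\geq0$. So $h\geq h'+\eps\mu I$ is positive definite, and the subsolution property yields
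\begin{align*}
    \frac{t-t'}\eps+\frac\eta{T^2}\leq\H(a-\mu I).
\end{align*}
By maximality in $(t',h')$ and \eqref{eq:boundary}, there is $q\in\S^K_{+,\ell}$ with $q\geq a-2\mu I$ and $\H(q)\leq(t-t')/\eps$. Since $0\leq a-\mu I\leq q+\mu I$, Lemma~\ref{lemma:chebyshev} gives $\eta T^{-2}\leq\H(q+\mu I)-\H(q)$. This contradicts \eqref{eq:mu}.

Therefore $\min(t,t')=0$ at the maximum, and \eqref{eq:Theta} gives $\Theta\leq(\ell+\sqrt K)^2\eps$ everywhere. On the diagonal, this reads
\begin{align*}
    (f_1-f_2)(t,h)\leq(\ell+\sqrt K)^2\eps+\mu\tr h+\frac\eta{T-t},\quad\forall(t,h)\in[0,T)\times\S^K_+.
\end{align*}
Let $\eps$, $\mu$ and $\eta$ tend to $0$, in this order. As $T$ is arbitrary, $f_1\leq f_2$.
\end{proof}

\appendix

\section{Concentration in the special case}\label{section:concentration}

We check the variance bound used in Section~\ref{section:special}. Let $M\geq1$ and $(t,h)\in[0,M]\times\S^K_{+,M}$. In the notation of Section~\ref{section:approx}, the gradient of $F_N$ in $g=(W,Z)$ satisfies
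\begin{align*}
    |\nabla_gF_N|^2=\frac2{N^2}m\cdot Sm=\frac2N\big(t\la\H(R)\ra+h\cdot Q\big)\leq\frac{CM}N.
\end{align*}
The Gaussian Poincar\'e inequality $\Var\phi(g)\leq\E|\nabla\phi(g)|^2$ gives $\Var(F_N\,|\,X)\leq CM/N$. For fixed $g$, the Hamiltonian depends on $X$ only through $2tN\H(x^\intercal X/N)+2h\cdot(x^\intercal X)$. Changing one row of $X$ moves $x^\intercal X$ by at most $2K$, and hence moves $F_N$ by at most $CM/N$. By the Efron--Stein inequality, a function of $N$ independent variables that changes by at most $c$ in each has variance at most $Nc^2$. Thus $\Var\E[F_N\,|\,X]\leq CM^2/N$. Adding the two bounds gives $\sigma_{M,N}^2\leq CM^2/N$. Both inequalities are proved in \cite[Chapter~3]{BLM}.

\end{document}
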